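\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\dH}{\dot H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Stability threshold for the 3-D MHD system]
{The stability threshold of a uniform magnetic field for the
three-dimensional incompressible MHD system}
\author{Claude}
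\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous, non-resistive, incompressible MHD system on
$\R^3$ near the constant field $e_3$. We prove global wellposedness,
uniform Sobolev bounds and the optimal decay rate for small data whose
magnetic perturbation is summable in the $x_3$ direction. No
admissibility, support or negative Sobolev condition is imposed. We
then show that some decay in $x_3$ is necessary: data that are
arbitrarily small in $H^k$, with $k$ as large as one likes, can become
arbitrarily large in $H^s$ for any $s>0$. In the scale of weights
$\w{x_3}^\sigma$, the equilibrium is stable in $H^m$, $m\geq3$, if and
only if $\sigma>\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem on $\R^3$ for the incompressible
MHD system without magnetic diffusion. Writing the magnetic field as
$b=e_3+\beta$, the system is
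\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_tu+u\cdot\na u-\Delta u+\na p=b\cdot\na\beta,\\
&\p_t\beta+u\cdot\na\beta=b\cdot\na u,\\
&\dive u=\dive\beta=0,\qquad (u,\beta)|_{t=0}=(u_0,\beta_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity and $p$ the total pressure. All initial data
below are divergence free.

In two dimensions, Lin, Xu and Zhang \cite{LXZ} constructed global
small solutions under an admissibility condition on the magnetic field.
Ren, Wu, Xiang and Zhang \cite{RWXZ} removed that condition, and Ding,
Pan and Zhu \cite{DPZ} showed that smallness in $H^2$ is enough. See
\cite{Zhu} for a compressible analogue, and \cite{CHZ} for sheared
fields and further references.

In three dimensions, Xu and Zhang \cite{XZ} proved global existence
when $\beta_0$ is small, admissible and supported in a slab
$|x_3|\leq K$. Abidi and Zhang \cite{AZ} considered
$\beta_0=\e\phi$ with $\phi\in C_c^3$ and no admissibility condition,
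and Deng and Zhang \cite{DZ} studied the decay of such solutions. These
results all confine $\beta_0$ to a slab. For periodic boxes with
symmetry, see \cite{PZZ}. It is natural to ask whether, as in two
dimensions, smallness in a Sobolev space gives stability. We show that
it does not, and we determine how much decay in $x_3$ is needed.

\begin{defi}
Let $S_n=\R^2\times(n,n+1)$ and
$\|f\|_{\ell^1H^k}=\sum_{n\in\mathbb Z}\|f\|_{H^k(S_n)}$. For
$\beta_0$ small in $\ell^1H^3$, define $X_0$ and $\cS$ by
\begin{equation}\label{X0}
\p_3X_0=b_0(X_0),\quad X_0(y_h,0)=(y_h,0),\qquad
\cS(y_h)=\int_\R\beta_0(X_0(y_h,s))\,ds .
\end{equation}
As in \cite{XZ}, $\beta_0$ is called admissible if $\cS\equiv0$.
\end{defi}

\begin{thm}\label{th1}
There are constants $\e_0,C>0$ with the following property. If
$(u_0,\beta_0)\in H^3$ and
\begin{equation}\label{small}
\e:=\|u_0\|_{H^2}+\|\beta_0\|_{\ell^1H^3}\leq\e_0,
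\end{equation}
then \eqref{mhd} has a unique global solution
$(u,\beta)\in C([0,\infty);H^3)$. Moreover:
\begin{enumerate}
\item $\|(u,\beta)(t)\|_{\dH^{1/2}\cap\dH^2}\leq C\e\w t^{-1/4}$, and
the gradient of the flow of $u$ stays within $C\e$ of the identity
matrix.
\item If $(u_0,\beta_0)\in H^m$ for an integer $m\geq3$, then
\[
\|(u,\beta)\|_{L^\infty(\R^+;H^m)}+\|\na u\|_{L^2(\R^+;H^m)}
\leq C_m\bigl(\|(u_0,\beta_0)\|_{H^m}+\e\bigr).
\]
\item If $\beta_0$ is not admissible, then
\[
\liminf_{t\to\infty}t^{1/4}\|\beta(t)\|_{\dH^{3/2}}>0
\quad\text{and}\quad\int_0^\infty\|\na u\|_{L^\infty}\,dt=\infty .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{th2}
Let $\e,M>0$. In each of the following cases there are
$\beta_0\in C_c^\infty(\R^3)$ and $T>0$ such that the solution of
\eqref{mhd} with data $(0,\beta_0)$ is smooth on $[0,T]$ and satisfies
the stated inequalities.
\begin{enumerate}
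\item Given $k\in\mathbb N$ and $s>0$:\quad
$\|\beta_0\|_{H^k}\leq\e$ and $\|\beta(T)\|_{H^s}\geq M$.
\item Given an integer $m\geq3$:\quad
$\|\w{x_3}^{1/2}\beta_0\|_{H^m}\leq\e$ and $\|\beta(T)\|_{H^m}\geq M$.
\end{enumerate}
\end{thm}

Since the $L^2$ norm of $(u,\beta)$ does not increase, the range $s>0$
in (1) is the largest possible. Call the equilibrium
\emph{$(\sigma,m)$-stable} if, for every $\eta>0$, all data with
$\|u_0\|_{H^m}+\|\w{x_3}^\sigma\beta_0\|_{H^m}$ small enough give
global solutions with $\sup_t\|(u,\beta)(t)\|_{H^m}\leq\eta$.

\begin{col}\label{cor}
Let $m\geq3$ be an integer.
\begin{enumerate}
\item The equilibrium is $(\sigma,m)$-stable if and only if
$\sigma>\frac12$.
\item The data whose solution is global and bounded in $H^s$ for some
$s>0$ form a meagre subset of the divergence free pairs in $H^m$.
\end{enumerate}
\end{col}

\begin{rmk}
(1) Theorem \ref{th1} contains the existence and uniqueness part of
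\cite[Theorem 1.1]{XZ}. Indeed, the hypotheses there make $\beta_0$
small in $H^3$ and $u_0$ small in $H^2$, and
$\|\beta_0\|_{\ell^1H^3}\lesssim\w K^{1/2}\|\beta_0\|_{H^3}$ if
$\beta_0$ is supported in $|x_3|\leq K$. It also covers the magnetic
fields of \cite{AZ,DZ}. The velocity in \cite{AZ} is allowed to be
rougher than ours.

(2) Non-admissible data are easy to find: take
$\beta_0=h(x_3)(\na_h^\perp\psi,0)$ with $\psi\neq0$ radial and
$\int h\neq0$. For such data, Theorem \ref{th1}(3) disagrees with two
statements in the arXiv versions of \cite{AZ,DZ}: the
$L^1(\R^+;\mathrm{Lip})$ bound for $u$ in the first, and the rate
$t^{-1/2}$ for $\|\beta\|_{H^2}$ in the second. The corrector of
\cite[Subsection 2.1]{DZ} is cut off in the vertical variable, and it
satisfies the identity required of it only when $\cS\equiv0$. We use no
result from these two papers.

(3) The norm inflation results \cite{BGG,CNY,Wang} concern short times
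and spaces outside the standard local theory. Theorem \ref{th2} is a
long time effect, in spaces where \eqref{mhd} is locally wellposed.

(4) We do not decide whether data that are small only in $H^k$ can blow
up in finite time. What Theorem \ref{th2} rules out is stability, and
any uniform Sobolev bound, for such data.
\end{rmk}

\noindent{\bf Notation.} We write $x=(x_h,x_3)$, $Z=(u,\beta)$,
$\cH=\dH^{1/2}\cap\dH^2$ and
$L^p_vL^q_h=L^p(\R_{x_3};L^q(\R^2_{x_h}))$. The $L^2$ inner product is
$(\cdot|\cdot)$. Let $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$ for $j\geq1$.
For $h\geq0$ defined on $[0,T]$, set
\[
[h]_a=\sup_{j\geq0}2^{j(a-\frac12)}\|h\|_{L^2(I_j\cap[0,T])},\qquad
[f]_{a,E}=\bigl[\|f(\cdot)\|_E\bigr]_a .
\]
Thus $[h]_a<\infty$ means that $h$ decays like $t^{-a}$ on average. By
H\"older's inequality on each $I_j$,
\begin{equation}\label{time}
\begin{gathered}
{}[h_1^\theta h_2^{1-\theta}]_{\theta a_1+(1-\theta)a_2}
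\leq[h_1]_{a_1}^\theta[h_2]_{a_2}^{1-\theta},\qquad
[h_1h_2]_{a_1+a_2}\lesssim[h_1]_{a_1}\sup_t\w t^{a_2}h_2,\\
\int_0^th\lesssim\w t^{1/4}[h]_{3/4},\qquad
\int_0^Th_1h_2\lesssim[h_1]_{a_1}[h_2]_{a_2}\quad\text{if }a_1+a_2>1 .
\end{gathered}
\end{equation}

\section{Lagrangian formulation of \eqref{mhd}}\label{s2}

In this section, Section \ref{s4} and Subsection \ref{s51}, the data
belong to $H^\infty$ and satisfy \eqref{small}. Following
\cite{LXZ,XZ,AZ}, we label particles so that the field lines are the
$y_3$ lines. Let $X=y+Y$ solve $\p_tX=u(t,X)$ with $X|_{t=0}=X_0$. By
\eqref{X0} and the induction equation,
\[
\p_3X=b(t,X).
\]
We do not require $X$ to preserve volume. The functions $V=u\circ X$
and $W=\beta\circ X$ satisfy
\begin{equation}\label{L0}
\p_tV-\Delta V-\p_3W=F_0:=(\Delta u-\na p)\circ X-\Delta V,\qquad
\p_tW=\p_3V .
\end{equation}

Let $\cA=(\na X)^{-1}$. For a tensor field $Q$ with one upper and $m$
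lower indices, define its pull-back, and the Christoffel symbols of
$X$, by
\[
(Q^*)^i_{j_1\dots j_m}=\cA^i_a\,Q^a_{c_1\dots c_m}(X)\,
\p_{j_1}X^{c_1}\cdots\p_{j_m}X^{c_m},\qquad
\Gamma^i_{jk}=\cA^i_a\,\p_j\p_kX^a .
\]
The Lie derivative along a vector field $w$ is
\[
(\cL_wQ)^i_{j_1\dots j_m}=w\cdot\na Q^i_{j_1\dots j_m}
+\sum_{l=1}^m\p_{j_l}w^a\,Q^i_{j_1\dots a\dots j_m}
-Q^a_{j_1\dots j_m}\p_aw^i .
\]
We write $\star$ for a bilinear expression whose coefficients are
constants or, in Lagrangian formulas, smooth functions of $\na X$. The
chain rule gives
\begin{gather}
\p_tQ^*=(\p_tQ+\cL_uQ)^*,\quad\p_3Q^*=(\cL_bQ)^*,\quad
(\na Q)^*=\na Q^*+\Gamma\star Q^*,\label{chain}\\
\p_t\Gamma=(\na^2u)^*,\qquad\p_3\Gamma=(\na^2\beta)^* .\label{Gam}
\end{gather}
For instance, the first identity of \eqref{Gam} follows from
$\p_t\cA=-\cA(\na u)\circ X$ and
$\p_j\p_kV=\na^2u(\p_jX,\p_kX)+\na u\,\p_j\p_kX$.

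Let $m\geq2$, $\cU_m=\na^mu$ and $\cB_m=\na^m\beta$. Apply $\na^m$ to
\eqref{mhd}. In the induction equation, the terms in which one factor
carries at most one derivative add up to exactly
$\cL_u\cB_m-\cL_b\cU_m$. Hence, by \eqref{chain},
\begin{equation}\label{Lm}
\p_t\cU_m^*-(\Delta\cU_m)^*-\p_3\cB_m^*=N_m^*,\qquad
\p_t\cB_m^*-\p_3\cU_m^*=R_m^*,
\end{equation}
where
\begin{equation}\label{NR}
N_m=-\na^{m+1}p+\sum_{j=1}^m\na^jZ\star\na^{m+1-j}Z,\qquad
R_m=\sum_{j=2}^{m-1}\na^ju\star\na^{m+1-j}\beta .
\end{equation}
In particular $R_2=0$. The pressure satisfies
\begin{equation}\label{press}
\Delta p=\dive\dive(\beta\otimes\beta-u\otimes u)=\na Z\star\na Z .
\end{equation}

The next lemma is proved in Appendix \ref{appA}. A subscript $0$ refers
to $t=0$.

\begin{lem}\label{init}
If $\e_0$ is small, $X_0$ is a diffeomorphism of $\R^3$ and
\begin{gather}
\|\na Y_0\|_{L^\infty}+\|\na Y_0\|_{L^\infty_vL^4_h}
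+\|\p_3\na Y_0\|_{L^1_vL^4_h}+\|W_0\|_{\ell^1H^1}\lesssim\e,\label{i1}\\
\|\Gamma_0(\cdot,0)\|_{H^1(\R^2)}+\|\p_3\Gamma_0\|_{\ell^1H^1}
\lesssim\e .\label{i2}
\end{gather}
The bound \eqref{i1} does not need the assumption $\beta_0\in H^\infty$.
\end{lem}

We measure the deformation by
\[
G(t)=\|\na Y\|_{L^\infty}+\|\na Y\|_{L^\infty_vL^4_h}
+\|\Gamma\|_{L^\infty_v(L^2_h\cap L^4_h)} .
\]

\begin{lem}\label{geo}
Assume $G(t)\leq\frac1{10}$. Then the following hold, with constants
that depend only on the order of the tensor $Q$.
\begin{enumerate}
\item Composition with $X$ is an isomorphism of $L^2$, $\dH^{1/2}$ and
$\dH^1$. The map $Q\mapsto Q^*$ is an isomorphism of $H^r$ for
$|r|\leq1$.
\item $\|(\Delta Q)^*-\Delta Q^*\|_{H^{-1}}\lesssim G\|Q\|_{H^1}$, and
\[
((\Delta Q)^*|Q^*)\leq-\tfrac14\|\na Q^*\|_{L^2}^2+C\|Q\|_{L^2}^2 .
\]
\item $\|F_0\|_{\dH^{-1/2}}\lesssim G\|\na u\|_\cH+\|p\|_\cH$ and
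$\|\na u\|_{\dH^{1/2}}\lesssim\|\na V\|_{\dH^{1/2}}+G\|\na u\|_\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (1) holds because $X$ is bi-Lipschitz. The
Sobolev inequality on $\R^2$ and duality give
\begin{equation}\label{sob}
\dH^{1/2}(\R^3)\hookrightarrow L^2_vL^4_h,\qquad
L^2_vL^{4/3}_h\hookrightarrow\dH^{-1/2}(\R^3).
\end{equation}
Therefore
\begin{equation}\label{mult}
\|\Gamma f\|_{L^2}\lesssim G\|f\|_{L^2}^{1/2}\|\na f\|_{L^2}^{1/2},
\end{equation}
and smooth functions of $\na X$ are multipliers on $H^1$. So the
pull-back, its inverse and their adjoints are bounded on $H^1$. Duality
and interpolation finish the proof of (1).

Let $g=\cA\cA^T$. Then $g\geq\frac12I$, $|g-I|\lesssim G$ and
$|\na g|\lesssim|\Gamma|$. Since
$(\Delta Q)^*=g^{jk}(\p_j\p_kQ)^*$, where the two new indices are
pulled back as well, using \eqref{chain} twice gives
\[
(\Delta Q)^*=\p_j(g^{jk}\p_kQ^*)+\na(\Gamma\star Q^*)
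+\Gamma\star\na Q^*+\Gamma\star\Gamma\star Q^* .
\]
Test this against an $H^1$ function, or against $Q^*$, and use
\eqref{mult} and Young's inequality. This proves (2).

For (3), the chain rule gives
\[
|F_0+\na(p\circ X)|\lesssim|\na Y|\,(|\na^2u|+|\na p|)\circ X
+|\Gamma|\,|\na u|\circ X .
\]
By \eqref{sob} and (1), the right side is bounded in $L^2_vL^{4/3}_h$
by $CG(\|\na u\|_\cH+\|p\|_\cH)$. Also
$\|\na(p\circ X)\|_{\dH^{-1/2}}\lesssim\|p\|_{\dH^{1/2}}$. Finally,
$(\na u)\circ X=\na V-((\na u)\circ X)\na Y$, and the last term is
bounded in $H^1$ by
$CG(\|\na u\|_{\dH^{1/2}}+\|\na^2u\|_{L^2})$.
\end{proof}

\noindent{\bf Scheme of the proof and organization of the paper.}
By Theorem \ref{th1}(3), the deformation cannot be controlled through
an $L^1(\R^+;\mathrm{Lip})$ bound for $u$, as it is in \cite{XZ}. We
use \eqref{Gam} instead. The symbols $\Gamma$ play the role of
Alinhac's good unknown \cite{Al}. Their time derivative decays like
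$t^{-3/4}$ and their vertical derivative like $t^{-1/4}$, and averaging
over vertical intervals of length about $\sqrt t$ shows that they stay
small. Section \ref{s3} collects the linear estimates, Section \ref{s4}
carries out this argument, and Section \ref{s5} proves Theorem
\ref{th1}.

The instability comes from long twisted flux tubes. A tube of length
$\delta^{-1}$ with a fixed, large twist has Sobolev norm
$O(\delta^{1/2})$. It unwinds in a time of order $\delta^{-2}$, and
while doing so it shears any other perturbation nearby by a large
factor. Section \ref{s6} justifies this long wave regime, and Section
\ref{s7} proves Theorem \ref{th2} and Corollary \ref{cor}. Three
technical lemmas are proved in the appendices.

\section{Preliminary}\label{s3}

\subsection{Spectral analysis of the linearized system}
Set
\[
\|w\|_\sharp^2=\|w\|_{L^2}^2+\int_{\R^2}\w{\xi_h}
\sup_{|\xi_3|\leq\w{\xi_h}}|\hat w(\xi)|^2\,d\xi_h .
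\]
By Minkowski's inequality, with $\Pi=\mathbf 1_{|D|\geq1}$,
\begin{equation}\label{sharp}
\||D|^{1/2}w\|_\sharp+\|\Pi w\|_\sharp\lesssim
\|w\|_{H^1}+\|w\|_{L^1_vH^1_h}\lesssim\|w\|_{\ell^1H^1}.
\end{equation}

\begin{prop}\label{lin}
If $\p_tv-\Delta v-\p_3w=F$ and $\p_tw=\p_3v$ on $[0,T]$, then
\[
\sup_t\w t^{1/4}\|(v,w)\|_{L^2}+[\na v]_{3/4,L^2}\lesssim
\|v_0\|_{L^2\cap\dH^{-1/2}}+\|w_0\|_\sharp+[F]_{3/4,\dH^{-1}} .
\]
\end{prop}

\begin{proof}
Let $\lambda_\pm$ be the roots of $\lambda^2+|\xi|^2\lambda+\xi_3^2$,
and let $\cK=(e^{\lambda_-t}-e^{\lambda_+t})/(\lambda_--\lambda_+)$.
For $F=0$,
\[
\hat v=\cK'\hat v_0+i\xi_3\cK\hat w_0,\qquad
\hat w=i\xi_3\cK\hat v_0+(\cK'+|\xi|^2\cK)\hat w_0 .
\]
If $4|\xi_3|\geq|\xi|^2$, then
$\operatorname{Re}\lambda_\pm\leq-|\xi|^2/16$, and all these
multipliers are $O(e^{-c|\xi|^2t})$. Otherwise, put
$\mu=\xi_3^2/|\xi|^2$. One root lies in $[-2\mu,-\mu]$, the other is at
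most $-|\xi|^2/2$, and they differ by at least $|\xi|^2/2$. Then
\[
|\cK|\lesssim|\xi|^{-2}e^{-\mu t},\qquad
|\cK'|\lesssim e^{-|\xi|^2t/2}+\mu|\xi|^{-2}e^{-\mu t}.
\]
In both cases
\begin{equation}\label{ker}
|(\hat v,\hat w)(t)|\lesssim(1+t|\xi|^2)^{-1/2}|\hat v_0|
+e^{-ct\xi_3^2/\w\xi^2}|\hat w_0| .
\end{equation}
Integrating in $\xi_3$, separately over $|\xi_3|\leq\w{\xi_h}$ and its
complement, gives the rate $\w t^{-1/4}$ for the free solution.

By \eqref{ker} and \eqref{time}, the force on $[0,t/2]$ contributes at
most
\[
Ct^{-1/2}\int_0^{t/2}\|F\|_{\dH^{-1}}\lesssim t^{-1/4}[F]_{3/4,\dH^{-1}}
\]
at a time $t\geq1$. The force on $[t/2,t]$, and the case $t\leq1$, are
handled by the energy inequality
\[
\|(v,w)(t)\|_{L^2}^2+\int_{t'}^t\|\na v\|_{L^2}^2\leq
\|(v,w)(t')\|_{L^2}^2+\int_{t'}^t\|F\|_{\dH^{-1}}^2 .
\]
The same inequality on $I_j$ then bounds $[\na v]_{3/4,L^2}$.
\end{proof}

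\subsection{Anisotropic inequalities and local theory}
We shall use
\begin{gather}
\|f\|_{L^\infty_vL^2_h}^2\lesssim\|f\|_{L^2}\|\p_3f\|_{L^2},\qquad
\|f\|_{L^\infty_vL^4_h}^2\lesssim\|\na f\|_{L^2}\|\p_3f\|_{L^2},
\label{an1}\\
\|f\|_{L^\infty}^2\lesssim\|f\|_\cH\|\p_3f\|_{\dH^{1/2}\cap\dH^1}.
\label{an2}
\end{gather}
The inequalities \eqref{an1} follow by differentiating
$\|f(\cdot,x_3)\|_{L^2}^2$ and $\|f(\cdot,x_3)\|_{\dH^{1/2}}^2$ in
$x_3$. For \eqref{an2}, apply the Cauchy--Schwarz inequality to
$\int|\hat f|$ with the weight
$\rho|\xi_h|\w{\xi_h}^3+\rho^{-1}\xi_3^2|\xi_h|\w{\xi_h}$. The
reciprocal of this weight has a finite integral independent of $\rho$,
and we optimize in $\rho$.

From \eqref{NR}, \eqref{press}, \eqref{sob} and \eqref{an1} we obtain
\begin{equation}\label{Nest}
\|N_m\|_{\dH^{-1/2}}\lesssim\sum_{\substack{j+k=m+1\\1\leq j\leq k}}
\|Z\|_{\dH^{j+1}}^{1/2}\|\p_3Z\|_{\dH^j}^{1/2}\|Z\|_{\dH^k}.
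\end{equation}

We quote the local theory from \cite[Proposition 6.1]{XZ}; see also
\cite{FMRR}. For data in $H^s$, $s>\frac32$, there is a unique maximal
solution $Z\in C([0,T^*);H^s)$ with
$\na u\in L^2_{\rm loc}([0,T^*);H^s)$. If $T^*<\infty$, then
\begin{equation}\label{BKM}
\int_0^{T^*}\bigl(\|\na u\|_{L^\infty}+\|b\|_{L^\infty}^2\bigr)\,dt
=\infty .
\end{equation}
In particular, $T^*$ does not depend on $s$. The next two lemmas are
standard, and their proofs are in Appendix \ref{appB}.

\begin{lem}\label{pert}
Let $\bar Z=(\bar u,\bar\beta)$ be divergence free, with norm at most
$M$ in $C([0,T];H^3)$, and solve \eqref{mhd} with additional forces
$F_1,F_2$ in the two equations. For $Z_0\in H^3$ and $j=0,2$, let
\[
\rho_j=\|Z_0-\bar Z(0)\|_{H^j}+\|F_1\|_{L^2_TH^{j-1}}
+\|F_2\|_{L^1_TH^j}.
\]
If $\rho_2\leq c(M,T)$, the solution with data $Z_0$ exists on $[0,T]$,
and
\[
\|Z-\bar Z\|_{L^\infty_TH^j}+\|\na(u-\bar u)\|_{L^2_TH^j}
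\leq C(M,T)\rho_j,\qquad j=0,2 .
\]
\end{lem}

\begin{lem}\label{osc}
Let $a\in C_c^\infty(\R^d)$, and let $\phi,\phi_1$ be smooth real
phases with $|\na\phi|\geq\kappa>0$ on the support of $a$. Suppose that
$f_\lambda=a\cos(\lambda\phi+\phi_1)+O_{L^2}(\lambda^{-1})$ as
$\lambda\to\infty$. Then $\|f_\lambda\|_{H^{-1}}=O(\lambda^{-1})$, and
for $s>0$,
\[
\liminf_{\lambda\to\infty}\lambda^{-s}\|f_\lambda\|_{H^s}
\geq c_s\kappa^s\|a\|_{L^2}.
\]
\end{lem}

\section{Decay estimates and the bound on the deformation}\label{s4}

For $T<T^*$, let $G_T=\sup_{t\leq T}G(t)$ and $A_T=A_1+A_2$, where
\[
A_1=\sup_{t\leq T}\w t^{1/4}\|Z\|_\cH+[\na u]_{3/4,\cH},\qquad
A_2=[\p_3\beta]_{3/4,\dH^{1/2}\cap\dH^1}.
\]
We often write $A$ for $A_T$. By \eqref{an2} and \eqref{time},
\begin{equation}\label{Linf}
[Z]_{1/2,L^\infty}\lesssim A .
\end{equation}

\subsection{The estimate of the deformation}

\begin{prop}\label{pG}
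If $G_T\leq\frac1{10}$, then $G_T\lesssim\e+A_T$.
\end{prop}

\begin{proof}
Let $f$ and $f_0$ be functions of $y_3$ with values in a Banach space.
Comparing $f$ with its mean over an interval of length $\ell$ gives
\begin{equation}\label{avg}
\|f\|_{L^\infty_v}\leq\|f_0\|_{L^\infty_v}
+\ell^{-1/2}\|f-f_0\|_{L^2_v}+\ell^{1/2}\|\p_3f\|_{L^2_v}.
\end{equation}

First take $f=\na Y(t)$ and $f_0=\na Y_0$, with values in $L^4_h$, and
$\ell=\w t^{1/2}$. We have $\p_t\na Y=((\na u)\circ X)\na X$ and
$\p_3\na Y=((\na\beta)\circ X)\na X$. So \eqref{sob} and Lemma
\ref{init} give
\[
\|\na Y(t)\|_{L^\infty_vL^4_h}\lesssim\e
+\w t^{-1/4}\int_0^t\|\na u\|_{\dH^{1/2}}
+\w t^{1/4}\|\beta(t)\|_{\dH^{3/2}}\lesssim\e+A .
\]

Next apply \eqref{avg} to the horizontal Fourier transform of $\Gamma$,
for each fixed $\xi_h$, with $\ell=\w t^{1/2}/\w{\xi_h}$. Multiply by
$\w{\xi_h}^{1/2}$ and take the $L^2$ norm in $\xi_h$. By \eqref{i2} and
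Minkowski's inequality, the initial term is $O(\e)$. Hence \eqref{Gam}
and Lemma \ref{geo}(1) give
\[
\|\Gamma(t)\|_{L^\infty_vH^{1/2}_h}\lesssim\e
+\w t^{-1/4}\int_0^t\|\na^2u\|_{H^1}
+\w t^{1/4}\|\na^2\beta(t)\|_{L^2}\lesssim\e+A .
\]
To conclude, use $H^{1/2}(\R^2)\subset L^2\cap L^4$,
$|\na^2Y|\lesssim|\Gamma|$ and $W^{1,4}(\R^2)\subset L^\infty$.
\end{proof}

\subsection{The estimate of $A_T$}

\begin{prop}\label{pA}
If $G_T\leq\frac1{10}$, then $A_T\lesssim\e+G_TA_T+A_T^2$.
\end{prop}

\begin{proof}
Put $\mathcal E=\e+G_TA+A^2$.

{\it Low order.} By \eqref{press} and the product law,
$\|p\|_\cH\lesssim\|Z\|_{L^\infty}\|Z\|_\cH$. So \eqref{Linf} gives
$[p]_{3/4,\cH}\lesssim A^2$. Apply Proposition \ref{lin} to
$|D|^{1/2}(V,W)$, using \eqref{L0}, \eqref{sharp}, \eqref{i1} and
Lemma \ref{geo}(1),(3). We obtain
\begin{equation}\label{low}
\sup_t\w t^{1/4}\|Z\|_{\dH^{1/2}}+[\na u]_{3/4,\dH^{1/2}}
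\lesssim\mathcal E .
\end{equation}

{\it Second order.} Since $R_2=0$, the pair $(\cU_2^*,\cB_2^*)$ solves
the system of Proposition \ref{lin} with
$F=(\Delta\cU_2)^*-\Delta\cU_2^*+N_2^*$. By Lemma \ref{geo} and
\eqref{Nest},
\[
\|F\|_{H^{-1}}\lesssim G\|\na u\|_\cH
+\|Z\|_{\dH^2}^{3/2}\|\p_3Z\|_{\dH^1}^{1/2},
\]
so $[F]_{3/4,H^{-1}}\lesssim\mathcal E$. Initially
$\cB_2^*=\p_3\Gamma_0$. Proposition \ref{lin}, \eqref{sharp} and
\eqref{i2} therefore give
\[
\sup_t\w t^{1/4}\|\Pi(\cU_2^*,\cB_2^*)\|_{L^2}
+[\na\Pi\cU_2^*]_{3/4,L^2}\lesssim\mathcal E .
\]
The low frequencies are controlled by Lemma \ref{geo}(1):
\begin{align*}
\|(1-\Pi)\cU_2^*\|_{H^1}&\lesssim\|\na^2u\|_{H^{-1}}
\lesssim\|\na u\|_{\dH^{1/2}},\\
\|(1-\Pi)(\cU_2^*,\cB_2^*)\|_{L^2}&\lesssim\|\na^2Z\|_{H^{-1}}
\lesssim\|Z\|_{\dH^{1/2}}^{2/3}\|Z\|_{\dH^2}^{1/3}.
\end{align*}
With \eqref{low} and Young's inequality, this yields
$A_1\lesssim\mathcal E$.

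{\it The vertical derivative.} Let $r\geq0$. Take the $\dH^r$ inner
product of the momentum equation with $\p_3\beta$, and write
\[
(\p_tu|\p_3\beta)_{\dH^r}=\tfrac d{dt}(u|\p_3\beta)_{\dH^r}
+(\p_3u|\p_t\beta)_{\dH^r}.
\]
All quadratic terms in \eqref{mhd} have the form $\na(Z\star Z)$. So on
any time interval $I$,
\begin{equation}\label{cross}
\begin{aligned}
\int_I\|\p_3\beta\|_{\dH^r}^2\lesssim{}&
\sup_I\|u\|_{\dH^r}\|\beta\|_{\dH^{r+1}}\\
&+\int_I\bigl(\|\na u\|_{\dH^r\cap\dH^{r+1}}^2
+\|Z\|_{L^\infty}^2\|Z\|_{\dH^{r+1}}^2\bigr).
\end{aligned}
\end{equation}
Taking $I=I_j\cap[0,T]$ and $r=\frac12,1$, and using \eqref{Linf}, we
get $A_2\lesssim A_1+A^2$.
\end{proof}

The quantities $A_T$ and $G_T$ are continuous in $T$, and they are
$O(\e)$ at $T=0$. If $\e_0$ is small, Propositions \ref{pG} and
\ref{pA} and a continuity argument give
\begin{equation}\label{boot}
A_T+G_T\leq C\e\leq\tfrac1{10}\quad\text{for all }T<T^* .
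\end{equation}
Since $\cH\subset L^\infty$, \eqref{BKM} shows that $T^*=\infty$.

\section{The proof of Theorem \ref{th1}}\label{s5}

\subsection{Higher order estimates}\label{s51}
Fix $m\geq3$ and $T<\infty$. Constants may now depend on $m$. Let
\[
E=A+\|Z\|_{L^\infty_TH^m}+\|\na u\|_{L^2_TH^m}.
\]
By \eqref{cross} with $r=m-1$, \eqref{Linf} and \eqref{boot}, we have
$[\p_3\beta]_{1/2,\dH^{m-1}}\lesssim E$. For $2\leq r\leq m$, put
$\theta_r=\frac{m-r}{m-2}$. Interpolating between $r=2$ and $r=m$, and
using $A\leq E$, we get
\begin{equation}\label{interp}
\begin{aligned}
\sup_t\w t^{\theta_r/4}\|Z\|_{\dH^r}
&+[\na u]_{\frac12+\frac{\theta_r}4,\,\dH^1\cap\dH^r}\\
&+[\p_3Z]_{\frac12+\frac{\theta_r}4,\,\dH^{r-1}}
\lesssim A^{\theta_r}E^{1-\theta_r}.
\end{aligned}
\end{equation}
The $L^2$ energy estimate for \eqref{Lm} and Lemma \ref{geo} give
\begin{equation}\label{enm}
\begin{aligned}
\frac d{dt}\|(\cU_m^*,\cB_m^*)\|_{L^2}^2
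+\frac12\|\na\cU_m^*\|_{L^2}^2\lesssim{}&\|\na^mu\|_{L^2}^2
+\|N_m\|_{H^{-1/2}}\|\na^mu\|_{H^{1/2}}\\
&+E\|R_m\|_{L^2}.
\end{aligned}
\end{equation}

Consider a term of $R_m$, so that $j+k=m+1$ and $2\leq j,k\leq m-1$. By
\eqref{an1},
\begin{align*}
\|\na^ju\star\na^k\beta\|_{L^2}
&\lesssim\|\na^ju\|_{L^2_vL^\infty_h}\|\na^k\beta\|_{L^\infty_vL^2_h}\\
&\lesssim\|\na u\|_{\dH^1\cap\dH^{j+1/4}}
\|\beta\|_{\dH^k}^{1/2}\|\p_3\beta\|_{\dH^k}^{1/2}.
\end{align*}
By \eqref{interp}, the decay rates of these factors add up to
$\frac34+\frac\gamma4$, where
\[
\gamma=\theta_{j+1/4}+\tfrac12(\theta_k+\theta_{k+1})
=\frac{m-7/4}{m-2}\in(1,2).
\]
This total rate exceeds $1$, so \eqref{time} gives
$\|R_m\|_{L^1_TL^2}\lesssim A^\gamma E^{2-\gamma}$.

For $N_m$, we use \eqref{Nest} and
$\|\na^mu\|_{H^{1/2}}\lesssim\|\na u\|_{\dH^1\cap\dH^{m-1/2}}$. The
indices $j+1$, $k$ and $m-\frac12$ all lie in $[2,m]$. The total rate
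is $\frac34+\frac{\gamma'}4$, where
\[
\gamma'=\theta_{j+1}+\theta_k+\theta_{m-1/2}=\frac{m-3/2}{m-2}>\gamma .
\]
So this term of \eqref{enm} has time integral at most
$CA^{\gamma'}E^{3-\gamma'}\leq CA^\gamma E^{3-\gamma}$.

Finally, the energy identity for \eqref{mhd} bounds
$\|Z\|_{L^\infty_TL^2}+\|\na u\|_{L^2_TL^2}$ by $C\|Z_0\|_{L^2}$. By
interpolation,
$\|\na^mu\|_{L^2_TL^2}^2\leq\kappa E^2+C_\kappa\|Z_0\|_{L^2}^2$ for any
$\kappa>0$. Altogether,
\[
E^2\lesssim\|Z_0\|_{H^m}^2+A^2+A^\gamma E^{3-\gamma}.
\]
Since $3-\gamma<2$ and $A\leq1$, Young's inequality gives
\begin{equation}\label{Hm}
E\lesssim\|Z_0\|_{H^m}+\e .
\end{equation}
No further smallness of $\e_0$ was used.

\subsection{The proof of Theorem \ref{th1}}
For $H^\infty$ data, (1) and (2) follow from \eqref{boot} and
\eqref{Hm}, because the flow of $u$ is $X(t)\circ X_0^{-1}$. For
general data, mollify. This changes $\e$ by at most a constant factor.
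By Lemma \ref{pert}, the smooth solutions converge to the maximal $H^3$
solution in $L^\infty_TH^2$, and their velocities converge in
$L^1_TW^{1,\infty}$, for each $T<T^*$. Hence (1), (2) and the bound
$A_T\lesssim\e$ pass to the limit, and $T^*=\infty$.

To prove (3), let $J=\na_hY$ and
\[
D_\ell(t)=\frac1\ell\int_\ell^{2\ell}
\bigl(J(t,\cdot,s)-J(t,\cdot,-s)\bigr)\,ds .
\]
By \eqref{i1}, $\cS\in H^1(\R^2)$ and $D_\ell(0)\to\na_h\cS$ in
$L^4(\R^2)$ as $\ell\to\infty$. If $\cS\not\equiv0$, this limit is not
zero. As in the proof of Proposition \ref{pG},
\begin{equation}\label{D}
\|D_\ell(t)-D_\ell(0)\|_{L^4}\lesssim\e\ell^{-1/2}\w t^{1/4},\qquad
\|D_\ell(t)\|_{L^4}\lesssim\ell^{1/2}\|\beta(t)\|_{\dH^{3/2}}.
\end{equation}
Taking $\ell=\Lambda\sqrt t$ with $\Lambda$ large and fixed gives the
lower bound on $\beta$.

Suppose now that $\na u\in L^1(\R^+;L^\infty)$. Given $\eta>0$, there
is $t_1$ such that $\|J(t)-J(t_1)\|_{L^\infty}\leq\eta$ for all
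$t\geq t_1$. Let $t\to\infty$ with $\ell$ fixed. By \eqref{D} and (1),
$D_\ell(t)\to0$ in $L^4$, so $\|D_\ell(t_1)\|_{L^\infty}\leq2\eta$. Now
let $\ell\to\infty$. By \eqref{D} again,
$\|\na_h\cS\|_{L^\infty}\leq2\eta$. Hence $\cS\equiv0$. \qed

\section{The long wave approximation}\label{s6}

We use the scaling of reduced MHD \cite{St}. Its limit is a system of
magnetic relaxation type; see \cite{BFV}. Put $\tau=\delta^2t$,
$z=\delta x_3$, $\na_\delta=(\na_h,\delta\p_z)$ and
\[
(u,\beta,p)(t,x)=(\delta^2U,\delta B,\delta^2P)(\tau,x_h,z).
\]
Then \eqref{mhd} becomes $\dive_\delta U=\dive_\delta B=0$ and
\begin{equation}\label{sc}
\left\{\begin{aligned}
&\delta^2(\p_\tau U+U\cdot\na_\delta U)-\Delta_\delta U+\na_\delta P
-\p_zB-\dive_\delta(B\otimes B)=0,\\
&\p_\tau B+U\cdot\na_\delta B-\p_zU-B\cdot\na_\delta U=0 .
\end{aligned}\right.
\end{equation}
Norms of $U$, $B$ and related functions are taken in the variables
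$(x_h,z)$. A vector field is \emph{symmetric} if its horizontal part is
odd in $x_h$ and its vertical part is even in $x_h$. By uniqueness,
\eqref{sc} preserves symmetry.

\subsection{Stability on the time scale $\delta^{-2}$}

\begin{prop}\label{app}
Fix $\tau_0,M>0$. Let $U^a,B^a\in C([0,\tau_0];H^4)$ be symmetric, with
$\dive_\delta U^a=0$. Suppose that they satisfy the two equations
\eqref{sc} with some pressure and with right sides $F_1,F_2$. Let
$B_0\in C_c^\infty$ be symmetric, with $\dive_\delta B_0=0$. Assume
that on $[0,\tau_0]$,
\begin{gather}
\|\w{x_h}B^a\|_{W^{4,\infty}}+\|U^a\|_{W^{4,\infty}}\leq M,\label{h1}\\
\|B_0-B^a(0)\|_{H^3}+\delta\|U^a(0)\|_{H^3}
+\|\w{x_h}^2F_1\|_{H^3}+\|F_2\|_{H^3}\leq M\delta^{1/4}.\label{h2}
\end{gather}
If $\delta\leq\delta_0(M,\tau_0)$, the solution of \eqref{sc} with data
$(0,B_0)$ exists on $[0,\tau_0]$, and
\[
\|B-B^a\|_{L^\infty_{\tau_0}H^3}+\|U-U^a\|_{L^1_{\tau_0}W^{1,\infty}}
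\leq C(M,\tau_0)\,\delta^{1/12}.
\]
\end{prop}

\begin{proof}
The differences $v=U-U^a$ and $c=B-B^a$ satisfy
\begin{align*}
&\delta^2(\p_\tau v+U\cdot\na_\delta v+v\cdot\na_\delta U^a)
-\Delta_\delta v+\na_\delta q\\
&\hspace{25mm}=\p_zc+\dive_\delta(B^a\otimes c+c\otimes B^a+c\otimes c)
-F_1,\\
&\p_\tau c+U\cdot\na_\delta c+v\cdot\na_\delta B^a
=\p_zv+B\cdot\na_\delta v+c\cdot\na_\delta U^a-F_2 .
\end{align*}
Let $y^2=\|c\|_{H^3}^2+\delta^2\|v\|_{H^3}^2$ and
$d=\|\na_\delta v\|_{H^3}$. In the $H^3$ energy estimate, the pressure
drops out and the terms with $\p_zc$ and $\p_zv$ cancel. The terms
containing $U^a$ contribute $O(y^2)$. The divergence term and
$B\cdot\na_\delta v$ contribute $O((1+y)yd)$, and $F_2$ contributes
$O(\delta^{1/4}y)$. Three kinds of terms remain.

{\it The term $v\cdot\na_\delta B^a$.} The part $\delta v^3\p_zB^a$ is
$O(y)$ in $H^3$. The functions $\p_z^jv_h$ are odd in $x_h$, so they
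have mean zero on horizontal circles. Hence Hardy's inequality
$\||x_h|^{-1}\p_z^jv_h\|_{L^2}\leq\|\na_h\p_z^jv_h\|_{L^2}$ holds. With
\eqref{h1}, it gives $\|v_h\cdot\na_hB^a\|_{H^3}\lesssim d$.

{\it The commutators with $v\cdot\na_\delta$.} Write
$v=v^\flat+v^\sharp$, where $v^\flat$ is the part with $|\xi_h|\leq1$.
Then $\|v^\sharp\|_{H^3}\leq d$. Since $|\xi_h|^{-11/12}$ is square
integrable on the unit disc,
\begin{equation}\label{flat}
\sum_{|\alpha|\leq3}\|\p^\alpha v^\flat\|_{L^2_vL^\infty_h}
\lesssim\|v\|_{H^3}^{1/12}d^{11/12}\lesssim\delta^{-1/12}(y+d).
\end{equation}
It follows that $\|v\|_{W^{1,\infty}}\lesssim\delta^{-1/12}(y+d)$, and
that for $|\alpha|\leq3$,
\[
\|[\p^\alpha,v\cdot\na_\delta]f\|_{L^2}
\lesssim\delta^{-1/12}(y+d)\|f\|_{H^3}.
\]
Indeed, for $v^\sharp$ this is the usual $H^3$ commutator estimate. For
$v^\flat$, derivatives of order at most two are in $L^\infty$, and those
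of order three are paired with $\na f\in L^\infty_vL^2_h$. We use this
with $f=c$ and $f=\delta v$.

{\it The force $F_1$.} By \eqref{h2}, \eqref{flat} and
$\w{x_h}^{-2}\in L^2(\R^2)$, we have
$|(F_1|v)_{H^3}|\lesssim\delta^{1/6}(y+d)$.

As long as $y\leq\delta^{1/12}$, these bounds give
$(y^2)'+d^2\lesssim y^2+\delta^{1/3}$. By Gronwall's inequality,
$y+\|d\|_{L^2_\tau}\lesssim\delta^{1/6}$. For small $\delta$ the
condition on $y$ therefore persists, and by \eqref{BKM} the solution
exists up to $\tau_0$. The stated bounds follow.
\end{proof}

\subsection{Twisted flux tubes}
Let $(r,\varphi)$ be polar coordinates for $x_h$. Take a function
$\Phi(\tau,x_h,z)$ that is radial in $x_h$, a function $\Theta$ that is
even in $x_h$, and set $\vartheta=\p_r\Phi/r$. Define
\begin{equation}\label{ans}
U^a=(\p_\tau\na_h^\perp\Phi,0),\quad
B^a=(\p_z\na_h^\perp\Phi,\Theta),\quad
P^a=\int_r^\infty|B_h^a|^2\,\frac{dr'}{r'} .
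\end{equation}
The flow of $U^a$ is the rotation by the angle
$\vartheta(\tau)-\vartheta(0)$. The fields $U^a_h$ and $B^a_h$ commute,
and $B^a_h\cdot\na_hB^a_h=\na_hP^a$. So the residuals in \eqref{sc} are
\begin{equation}\label{res}
\begin{aligned}
F_{1,h}&=-\na_h^\perp(\Delta_h\p_\tau\Phi+\p_z^2\Phi)
-\delta\p_z(\Theta B_h^a)\\
&\qquad+\delta^2(\p_\tau U_h^a+U_h^a\cdot\na_hU_h^a-\p_z^2U_h^a),\\
F_{1,3}&=-(\p_z+\p_z\vartheta\,\p_\varphi)\Theta
+\delta\p_z(P^a-\Theta^2),\\
F_2&=\bigl(-\delta\Theta\p_zU_h^a,\
(\p_\tau+\p_\tau\vartheta\,\p_\varphi)\Theta\bigr).
\end{aligned}
\end{equation}

Fix a radial $\psi_1\in C_c^\infty(\{r<1\})$ with $\int\psi_1=1$.
Define
\[
\psi_0=\Delta_h^3\psi_1,\qquad
\hat\psi(\tau,\xi_h)=e^{-\tau/|\xi_h|^2}\hat\psi_0(\xi_h),\qquad
\omega=\p_r\psi/r .
\]
Then $\Delta_h\p_\tau\psi=\psi$. We have
$|\p_{\xi_h}^\alpha e^{-\tau/|\xi_h|^2}|\leq C_\alpha|\xi_h|^{-|\alpha|}$
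uniformly in $\tau\geq0$, and $\hat\psi_0$ vanishes to order six at the
origin. Therefore
\begin{equation}\label{wt}
\sup_{\tau\geq0}\|\w{x_h}^2\p_\tau^j\na_h\psi\|_{H^n(\R^2)}<\infty
\qquad(j\leq2,\ n\in\mathbb N).
\end{equation}

\section{The proof of Theorem \ref{th2} and Corollary \ref{cor}}\label{s7}

\begin{proof}[Proof of Theorem \ref{th2}(1)]
We may assume $s\leq2$.

{\it Step 1: shear outside the tube.} For $r>1$ we have
$\omega(0,r)=0$. On the other hand, dominated convergence in $\xi_h$
gives $\p_\tau^4\na_h\psi|_{\tau=0}=\na_h\Delta_h^{-1}\psi_1$. So
$\p_\tau^4\omega(0,r)=1/(2\pi r^2)$ for $r>1$, and there is $\tau_0>0$
with $\p_r\omega(\tau_0,2)\neq0$. Fix a nonzero smooth function $a(r)$,
supported in a small interval around $2$ on which
$\p_r\omega(\tau_0,\cdot)$ does not vanish.

{\it Step 2: a large amplification factor.} Let
$\chi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Let $K$
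be large and $L=\delta^{-1/2}$. In \eqref{ans}, take
\[
\Phi=K\chi(z/L)\cos z\;\psi(\tau,x_h),\qquad
\Theta=K\chi(z/L)\,a(r)\cos(2\varphi-2\vartheta).
\]
Then $(\p_\tau+\p_\tau\vartheta\,\p_\varphi)\Theta=0$. Every term of
$\Delta_h\p_\tau\Phi+\p_z^2\Phi$ and of
$(\p_z+\p_z\vartheta\,\p_\varphi)\Theta$ contains a derivative of
$\chi(z/L)$. By \eqref{res} and \eqref{wt}, the residuals and their
derivatives are $O_K(L^{-1})$ in $\w{x_h}^{-2}L^2_h$ for each $z$, and
they vanish for $|z|>L$. Their norms in \eqref{h2} are thus
$O_K(L^{-1/2})=O_K(\delta^{1/4})$.

Since $\vartheta|_{\tau=0}=0$ on the support of $a$, we have
$\Theta|_{\tau=0}=K\chi(z/L)a\cos2\varphi$. The field
\[
B_0=B^a(0)-\frac{\delta K}{2L}\chi'(z/L)\,a(r)\sin2\varphi\;
(x_h^\perp,0)
\]
is symmetric, belongs to $C_c^\infty$, and satisfies
$\dive_\delta B_0=0$. So Proposition \ref{app} applies, with $M$
depending on $K$ but not on $\delta$.

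In the original variables,
\[
\|\beta_0\|_{H^k}\leq\delta^{1/2}\|B_0\|_{H^k}\leq C_kK\delta^{1/4}.
\]
The set where $|z|\leq L/2$ and $\cos z\geq\frac12$ has measure at
least $cL$. On this set,
\[
\Theta(\tau_0)=Ka(r)\cos\bigl(\lambda\,\omega(\tau_0,r)-2\varphi\bigr),
\qquad\lambda=2K\cos z\geq K .
\]
By Lemma \ref{osc},
$\|\Theta(\tau_0)\|_{L^2_vH^s_h}\geq cK^{1+s}L^{1/2}$ for large $K$.
Hence, at $T=\tau_0\delta^{-2}$,
\[
\|\beta(T)\|_{H^s}\geq\delta^{1/2}
\bigl(cK^{1+s}L^{1/2}-C_K\delta^{1/12}\bigr).
\]
Choose first $K$ large and then $\delta$ small. We obtain a solution
with
\[
0<\|\beta_0\|_{H^k}\leq\e/2,\qquad
\|\beta(T)\|_{H^s}\geq8M\e^{-1}\|\beta_0\|_{H^k}.
\]

{\it Step 3: superposition.} Choose $n$ with
$\e/4\leq\sqrt n\,\|\beta_0\|_{H^k}\leq\e/2$. Let $\bar Z$ be the sum
of $n$ translates of this solution, and let their mutual distances tend
to infinity. Then $\bar Z$ stays bounded in $C([0,T];H^3)$. The products
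of different translates tend to zero, so $\rho_2\to0$ in Lemma
\ref{pert}. The $H^k$ and $H^s$ norms of the sum tend to $\sqrt n$
times those of one copy. For large distances, the exact solution with
data $\bar Z(0)$ therefore has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(2)]
It suffices to obtain an initial norm at most $C\e$, with $C$ depending
only on $m$.

{\it Step 1: a small datum with large stretching.} Let $K$ be large.
Choose $f\in C_c^\infty(1,\infty)$ with
\[
\int f\,dz=2K,\qquad\int zf^2\,dz\leq\e^2 .
\]
A smoothing of $2K(z\log\Lambda)^{-1}\mathbf 1_{[1,\Lambda]}$ will do,
if $\Lambda$ is large. Let $\mathcal F(z)=\int_{-\infty}^zf$. In
\eqref{ans}, take $\Theta=0$ and define $\Phi$ through its horizontal
Fourier transform:
\[
\hat\Phi(\tau,\xi_h,z)=
\bigl(e^{\tau|\xi_h|^{-2}\p_z^2}\mathcal F\bigr)(z)\,\hat\psi_0(\xi_h).
\]
Then $\Delta_h\p_\tau\Phi+\p_z^2\Phi=0$. If $\zeta$ is the variable
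dual to $z$, the full Fourier transforms are
\[
\widehat{B_h^a}=e^{-\tau\zeta^2/|\xi_h|^2}\hat f(\zeta)\,
\widehat{\na_h^\perp\psi_0},\qquad
\widehat{U_h^a}=i\zeta|\xi_h|^{-2}\widehat{B_h^a}.
\]
As in \eqref{wt}, $\w{x_h}^2(B^a,U^a,\p_\tau U^a)$ is bounded in every
$H^n(\R^3)$. By \eqref{res}, the residuals are $O(\delta)$. So
Proposition \ref{app} applies on any fixed interval $[0,\tau_0]$, with
$B_0=B^a(0)=f(z)(\na_h^\perp\psi_0,0)$. In the original variables,
\[
\lim_{\delta\to0}\|\w{x_3}^{1/2}\beta_0\|_{H^m}
\leq C\|z^{1/2}f\|_{L^2}\leq C\e .
\]

The function $\mathcal F$ equals $0$ for $z\leq1$ and $2K$ for large
$z$. Its heat evolution at $z=0$ therefore tends to $K$. Hence
$\Phi(0,\cdot,0)=0$, and $\Phi(\tau,\cdot,0)\to K\psi_0$ in every
$C^n_b$ as $\tau\to\infty$. Fix $r_0\in(0,1)$ with
$\p_r\omega(0,r_0)\neq0$. Then choose $\tau_0$ such that
$r_0|\p_r\vartheta(\tau_0,r_0,0)|\geq4c_0K$, where $c_0>0$ depends only
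on $\psi_0$.

Let $\phi$ be the scalar transported by $u$ with initial value $x_1$.
On the plane $z=0$, the corresponding scalar for $U^a$ is
$r\cos(\varphi-\vartheta)$. Along the particle that starts at
$x^0=(0,r_0,0)$, its radial derivative is $r_0\p_r\vartheta$. By
Proposition \ref{app}, the exact flow, written in the variables
$(x_h,z)$, converges in $C^1$ to the flow of $U^a$ as $\delta\to0$. We
can thus fix $\delta$ so small that, with $T=\tau_0\delta^{-2}$:
\begin{itemize}
\item $\|\w{x_3}^{1/2}\beta_0\|_{H^m}\leq2C\e$, and $|b|\geq\frac12$ on
$[0,T]$;
\item $|\na\phi(T)|\geq2c_0K$ at the particle that starts at $x^0$.
\end{itemize}

{\it Step 2: a wave packet.} We add a high frequency perturbation, in
the spirit of \cite{FV}. Let $\alpha$ and $\chi$ be transported by $u$,
with initial values $x_2$ and $\chi_0\in C_c^\infty$, where
$\|\chi_0\|_{L^2}=\e$. We take the support of $\chi_0$ so close to
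$x^0$ that $b_0=e_3$ on it, and $|\na\phi(T)|\geq c_0K$ on the support
of $\chi(T)$.

The cross product of the gradients of two transported scalars solves
the induction equation. In particular, $\na\phi\times\na\alpha=b$ on the
support of $\chi$. The divergence free field
\begin{align*}
c_\lambda&=\lambda^{-m-1}\na(\chi\sin\lambda\phi)\times\na\alpha\\
&=\lambda^{-m}\chi\,b\cos\lambda\phi
+\lambda^{-m-1}(\na\chi\times\na\alpha)\sin\lambda\phi
\end{align*}
also solves the induction equation. So $\bar Z=(u,\beta+c_\lambda)$
solves \eqref{mhd} with $F_2=0$ and
\[
-F_1=b\cdot\na c_\lambda+c_\lambda\cdot\na b
+\dive(c_\lambda\otimes c_\lambda).
\]
Since $b\cdot\na\phi=0$ on the support of $\chi$, the first two terms
add up to
$\lambda^{-m}(a_1\cos\lambda\phi+\lambda^{-1}a_2\sin\lambda\phi)$, with
$a_1,a_2$ smooth, compactly supported and independent of $\lambda$. By
Lemma \ref{osc}, uniformly on $[0,T]$,
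\[
\|F_1\|_{H^{-1}}=O(\lambda^{-m-1}),\qquad
\|F_1\|_{H^1}=O(\lambda^{1-m}).
\]
Also, $\bar Z$ is bounded in $H^3$ uniformly in $\lambda$, because
$m\geq3$. By Lemma \ref{pert}, for large $\lambda$ the solution
$(u^\lambda,\beta^\lambda)$ with data $(0,\beta_0+c_\lambda(0))$ exists
on $[0,T]$, and
\[
\lambda^m(\beta^\lambda-\beta)(T)=\chi\,b\cos\lambda\phi
+O_{L^2}(\lambda^{-1}).
\]
Lemma \ref{osc} now gives
\[
\liminf_{\lambda\to\infty}\|(\beta^\lambda-\beta)(T)\|_{H^m}
\geq cK^m\e,
\]
whereas
$\limsup_{\lambda\to\infty}\|\w{x_3}^{1/2}c_\lambda(0)\|_{H^m}\leq C\e$.
If $cK^m\e>2M$ and $\lambda$ is large, one of $\beta(T)$ and
$\beta^\lambda(T)$ has $H^m$ norm at least $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\sigma>\frac12$, the Cauchy--Schwarz inequality gives
$\|\beta_0\|_{\ell^1H^3}\leq C_\sigma\|\w{x_3}^\sigma\beta_0\|_{H^3}$.
So (1) follows from Theorem \ref{th1}(2) and Theorem \ref{th2}(2).

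For (2), we use a Baire category argument of a familiar kind; compare
\cite{Hani}. Let $\mathcal O_n$ be the set of data in $H^m$ such that
$\|\beta(t)\|_{H^{1/n}}>n$ for some $t<T^*$. This set is open, by Lemma
\ref{pert}. Let $Z_0$ be a datum whose solution is global. Add to it a
distant translate of a datum from Theorem \ref{th2}(1), with $k=m$,
$s=1/n$ and $M=n+1$. As in Step 3 of the proof of that theorem, the sum
belongs to $\mathcal O_n$. Since $\e$ is arbitrary, $Z_0$ lies in the
closure of $\mathcal O_n$. If the solution of $Z_0$ is also bounded in
some $H^s$, $s>0$, then $Z_0\notin\mathcal O_n$ for large $n$. Thus
$Z_0$ belongs to the union of the nowhere dense sets $\p\mathcal O_n$.
\end{proof}

\appendix

\section{The proof of Lemma \ref{init}}\label{appA}

We have $\|\beta_0\|_{W^{1,\infty}(S_n)}\lesssim\|\beta_0\|_{H^3(S_n)}$.
In particular $b_0^3\geq\frac12$. So each field line crosses
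$\{x_3=0\}$ exactly once, and its parameter spends a time at most $2$
in each $S_n$. Therefore $X_0$ is a bijection, and
\[
\sup_{y_h}\int_\R(|\beta_0|+|\na\beta_0|)(X_0(y_h,s))\,ds\lesssim\e .
\]
Moreover,
\[
\p_3\na X_0=((\na\beta_0)\circ X_0)\na X_0,\qquad
\na X_0|_{y_3=0}=(e_1,e_2,b_0(y_h,0)).
\]
Gronwall's inequality gives $|Y_0|+|\na Y_0|\lesssim\e$, so $X_0$ is a
diffeomorphism. It maps each slab into the union of three adjacent
slabs. Composition with $X_0$ is thus bounded on $\ell^1L^2$ and on
$\ell^1H^1$, and $\ell^1H^1\subset L^1_vH^1_h\subset L^1_vL^4_h$. This
bounds $W_0$ and $\p_3\na Y_0$. The traces of $\beta_0$ and
$\na\beta_0$ on $\{x_3=0\}$ are $O(\e)$ in $H^1(\R^2)\cap L^\infty$.
Integrating in $y_3$ gives \eqref{i1}.

On $\{y_3=0\}$ we have $\na_h^2X_0=0$ and
$\p_3\na X_0=\na\beta_0\,\na X_0$. The same trace bounds give
$\|\Gamma_0(\cdot,0)\|_{H^1}\lesssim\e$. By \eqref{Gam},
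$|\p_3\Gamma_0|\lesssim|\na^2\beta_0|\circ X_0$, which is $O(\e)$ in
$\ell^1L^2\cap L^1_vL^4_h$. Hence
$\|\Gamma_0\|_{L^\infty_vL^4_h}\lesssim\e$, and so
$\|\Gamma_0f\|_{L^2(S_n)}\lesssim\e\|f\|_{H^1(S_n)}$. Finally, by
\eqref{chain},
\[
|\na\p_3\Gamma_0|\lesssim|\na^3\beta_0|\circ X_0
+|\Gamma_0|\,|\na^2\beta_0|\circ X_0 .
\]
Summing the $L^2(S_n)$ norms over $n$ gives \eqref{i2}. \qed

\section{The proof of Lemmas \ref{pert} and \ref{osc}}\label{appB}

\begin{proof}[Proof of Lemma \ref{pert}]
Let $(v,c)=Z-\bar Z$, $y_j=\|(v,c)\|_{H^j}$ and $d_j=\|\na v\|_{H^j}$.
In the $H^2$ estimate, write the quadratic terms of the momentum
equation in divergence form. In the induction equation, use that $H^2$
is an algebra and that
\[
|(w\cdot\na c|c)_{H^2}|\lesssim\|\na w\|_{H^2}\|c\|_{H^2}^2
\quad\text{if }\dive w=0 .
\]
In the $L^2$ estimate, the cubic terms in $(v,c)$ cancel, and
$\|\na\bar Z\|_{L^\infty}\lesssim M$. For $j=0,2$ we obtain
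\[
(y_j^2)'+d_j^2\leq C_M(1+y_2^2)y_j^2
+C\|F_1\|_{H^{j-1}}^2+C\|F_2\|_{H^j}y_j .
\]
Gronwall's inequality, a continuity argument for $y_2\leq1$, and
\eqref{BKM} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
We have
\[
f_\lambda=\lambda^{-1}\dive\Bigl(\frac{a\na\phi}{|\na\phi|^2}
\sin(\lambda\phi+\phi_1)\Bigr)+O_{L^2}(\lambda^{-1}).
\]
This gives the $H^{-1}$ bound. It also shows that the part of
$f_\lambda$ with frequencies $|\xi|\leq\kappa\lambda/4$ has $L^2$ norm
at most $\frac14\|a\|_{L^2}+o(1)$. By non-stationary phase,
$\|f_\lambda\|_{L^2}\to\|a\|_{L^2}/\sqrt2$. So, for large $\lambda$,
the part with $|\xi|>\kappa\lambda/4$ has $L^2$ norm at least
$\frac14\|a\|_{L^2}$.
\end{proof}

\end{document}
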